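\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\hbu}{H_{b\fA}}
\newcommand{\mbu}{M_{b\fA}}

\begin{document}

\title[On the spectrum of algebras of a given type]{On the spectrum of algebras of holomorphic functions of a given type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Muro's theorem that the spectrum of the algebra $\hbu(X)$, where $X$ is a Riemann domain over a Banach space $E$, is a Riemann domain over $E''$. The vectors of $E''$ act on the algebra as commuting derivations, and a first order estimate suffices to exponentiate them. We also obtain the local $m$-convexity of $\hbu(X)$ from explicit submultiplicative seminorms.
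\end{abstract}

\keywords{holomorphy types, Fr\'echet algebras, derivations, Riemann domains}

\maketitle

\section*{Introduction}

A character of an algebra of holomorphic functions can be moved by applying it term by term to the Taylor series. In finite dimensions this is a classical way of constructing envelopes of holomorphy (see Rossi \cite{Ros63}), and Alexander \cite{Ale68} carried it over to Banach spaces. Aron, Galindo, Garc\'{\i}a and Maestre \cite{AGGM96} moved characters in the directions of the bidual. They proved that the spectrum of $H_b(U)$ is a Riemann domain over $E''$ whenever $U$ is an open subset of a symmetrically regular Banach space $E$. Dineen and Venkova \cite{DinVen04} replaced $U$ by a Riemann domain, and Carando, Dimant and Muro \cite{CDM12} treated entire functions associated to a sequence $\fA$ of polynomial ideals. Muro \cite[Theorem 4.3]{Mur12} then proved the result for the algebra $\hbu(X)$ of functions of $\fA$-bounded type on an arbitrary Riemann domain $X$. The aim of this article is a simpler proof of his theorem, which is Theorem \ref{main} below.

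The heart of the matter is to construct the displaced characters $\varphi^w$ and to prove that $(\varphi^v)^w=\varphi^{v+w}$. For entire functions one can compose with translations \cite[Section 6.3]{Din99}, \cite{CDM12}, but on a general domain translations do not act on the algebra. The proof in \cite{Mur12} goes through a mixed polarization inequality for the ideal norms, a re-expansion of all the higher differentials with bounds uniform in the order, and a composition law for translation operators with values in completions of $\hbu(X)$ (see 4.4--4.9 there). Several further steps are taken from \cite{AGGM96}.

We work instead with the first order operators $D_wf(x)=w(df(x))$, $w\in E''$, which do act on the algebra, and we put $\varphi^w=\varphi\circ\exp D_w$. Since the theorem is local, any positive radius of convergence will do, and one is obtained by iterating the bound for a single derivative. Then $\varphi^w$ is multiplicative by the Leibniz rule, and $(\varphi^v)^w=\varphi^{v+w}$ by the binomial theorem for commuting operators. None of the tools listed above is needed. The holomorphy type inequalities are used only in order one, and regularity only in degree two. For comparison with \cite{Mur12}, we check afterwards, in Proposition \ref{radius}, that the structure is the same and that the charts extend to the radius found there.

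The algebra structure is simplified as well. Local $m$-convexity is deduced in \cite[Theorem 3.6]{Mur12} from a theorem of Mitiagin, Rolewicz and \.Zelazko \cite{MRZ62}. In Section \ref{section mult} we absorb the constants of the product inequality into a weight, which gives submultiplicative seminorms directly.

The characters $\varphi^w$ and the topology they define are those of \cite{AGGM96,Mur12}. The first order bound belongs to the definition of a coherent sequence in \cite{CDM12}, where it is iterated to estimate translations of entire functions. Exponentials of derivations have been used to produce finite dimensional charts on spectra by Connes \cite[Section 3]{Con13} and by Vargas Le-Bert \cite{Var12}, who assumes convergence as a hypothesis. We do not invoke any result of these papers. The only background required is the elementary theory of Taylor series in Banach spaces, which may be found in \cite{Din99,Muj86}.

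\section{Preliminaries}

Let $E\neq\{0\}$ be a complex Banach space. If $P$ is a continuous $k$-homogeneous polynomial on $E$, we write $\check P$ for its symmetric $k$-linear form and $P_{a^l}(x)=\check P(a^l,x^{k-l})$, with $P_a=P_{a^1}$.

We fix a Riemann domain $(X,q)$ over $E$, that is, a Hausdorff space $X$ with a local homeomorphism $q:X\to E$. Two continuous sections of $q$ over a convex set which agree at one point are equal, because the set where they agree is open and closed. If there is a continuous section over the open ball $B_E(q(x),s)$ passing through $x$, its image is the open set denoted by $B_s(x)$. We let $d_X(x)$ be the supremum of such $s$, and $d_X(A)=\inf_{x\in A}d_X(x)$. A set $A$ is $X$-bounded if $q(A)$ is bounded and $d_X(A)>0$.

Throughout, $\fA=\{\fA_k\}_{k\ge1}$ is a sequence of Banach ideals of polynomials. Thus, for each Banach space $F$, $\fA_k(F)$ is a Banach space of continuous $k$-homogeneous polynomials on $F$, with norm $\|\cdot\|_\fA$. These spaces are stable under composition with bounded linear operators, with $\|P\circ T\|_\fA\le\|P\|_\fA\|T\|^k$, and $z\mapsto z^k$ has norm $1$ in $\fA_k(\mathbb C)$. It follows that $\|P\|\le\|P\|_\fA$ and that $\fA_1(F)=F'$ isometrically. We set $\fA_0(F)=\mathbb C$.

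\begin{definition}\rm
The sequence $\fA$ is a \textbf{holomorphy type} with constants $c_{k,l}$ if for all Banach spaces $F$, $P\in\fA_k(F)$, $a\in F$ and $1\le l<k$,
$$
P_{a^l}\in\fA_{k-l}(F)\quad\text{and}\quad\|P_{a^l}\|_\fA\le c_{k,l}\|a\|^l\|P\|_\fA.
$$
\end{definition}

The condition imposed on the constants in \cite{Mur12} is
\begin{equation}\label{constants}
c_{k,l}\le\frac{(k+l)^{k+l}}{(k+l)!}\frac{k!}{k^k}\frac{l!}{l^l}=\frac{\omega_k\omega_l}{\omega_{k+l}},
\qquad\text{where }\ \omega_k:=\frac{e^kk!}{k^k},\quad\omega_0:=1.
\end{equation}
Since $\omega_1=e$ and $\omega_{k+1}/\omega_k=e(1+1/k)^{-k}$, the weights increase and $\omega_k^{1/k}\to1$. In particular (\ref{constants}) gives $c_{k,l}\le\omega_l$, and so $c_{k,1}\le e$.

\section{Functions of $\fA$-bounded type}

For $f$ holomorphic on $X$, let $P_k^xf=d^kf(x)/k!$ be its $k$-th Taylor polynomial at $x$, computed in the chart $q$. For $s>0$ and $A\subset X$ open, put
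$$
p_s^x(f)=\sum_{k\ge0}s^k\|P_k^xf\|_\fA,\qquad p_A(f)=\sup\{p_s^x(f):\,B_s(x)\subset A\},
$$
where polynomials outside $\fA$ are given infinite norm.

\begin{definition}\rm
The space $\hbu(X)$ of functions of \textbf{$\fA$-bounded type} consists of the holomorphic $f$ such that $p_A(f)<\infty$ for every open $X$-bounded set $A$. Its topology is given by the directed family of these seminorms.
\end{definition}

The definition in \cite{Mur12} also asks that $p_s^x(f)<\infty$ for $s<d_X(x)$, which follows by taking $A=B_s(x)$.

\begin{remark}\rm\label{frechet}
We recall why $\hbu(X)$ is a Fr\'echet space, although Theorem \ref{main} does not depend on this. The sets $\{x:\|q(x)\|<n,\ d_X(x)>1/n\}$ suffice to define the topology. A Cauchy sequence $(f_j)$ converges locally uniformly to a holomorphic function $f$. Each sequence $(P_k^xf_j)_j$ converges in $\fA_k(E)$, necessarily to $P_k^xf$, and Fatou's lemma gives $p_A(f-f_j)\le\liminf_ip_A(f_i-f_j)\to0$.
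\end{remark}

We need to enlarge balls uniformly. The next lemma is essentially \cite[Lemma 3.5]{Mur12}, which we prove by a direct gluing.

\begin{lemma}\label{balls}
Let $A$ be open and $X$-bounded, and let $0<\rho<d_X(A)$. Then $A_\rho=\bigcup_{y\in A}B_\rho(y)$ is open and $X$-bounded, and $p^x_{s+\rho}\le p_{A_\rho}$ whenever $B_s(x)\subset A$.
\end{lemma}

\begin{proof}
The first assertion holds because $d_X(A_\rho)\ge d_X(A)-\rho$ and $q(A_\rho)=q(A)+B_E(0,\rho)$. Let $\sigma$ be the section defining $B_s(x)$ and, for $y\in B_s(x)$, let $\sigma_y$ be the one defining $B_\rho(y)$. They agree at $q(y)$, hence on their common domain. If the domains of $\sigma_y$ and $\sigma_z$ meet, then the midpoint of $q(y)$ and $q(z)$ lies in both of them and in the domain of $\sigma$. So $\sigma_y$ and $\sigma_z$ agree there, hence on their common domain. The $\sigma_y$ therefore glue to a section over $B_E(q(x),s+\rho)$, which shows that $B_{s+\rho}(x)$ exists and is contained in $A_\rho$.
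\end{proof}

\section{Multiplicative sequences and weighted seminorms}\label{section mult}

\begin{definition}\rm
The sequence $\fA$ is \textbf{multiplicative} at $E$ with constants $c_{k,l}$ if $PQ\in\fA_{k+l}(E)$ and $\|PQ\|_\fA\le c_{k,l}\|P\|_\fA\|Q\|_\fA$ whenever $P\in\fA_k(E)$ and $Q\in\fA_l(E)$.
\end{definition}

\begin{theorem}\label{algebra}
If $\fA$ is multiplicative at $E$ with constants satisfying (\ref{constants}), then $\hbu(X)$ is a locally $m$-convex Fr\'echet algebra.
\end{theorem}

\begin{proof}
Condition (\ref{constants}) says that $\omega_{k+l}\|PQ\|_\fA\le(\omega_k\|P\|_\fA)(\omega_l\|Q\|_\fA)$, and this is trivially true if $k$ or $l$ is $0$. As $P_n^x(fg)=\sum_{k+l=n}(P_k^xf)(P_l^xg)$, the expression
$$
\|f\|_A=\sup_{B_s(x)\subset A}\ \sum_{k\ge0}\omega_ks^k\|P_k^xf\|_\fA
$$
satisfies $\|fg\|_A\le\|f\|_A\|g\|_A$. Let $A$ and $\rho$ be as in Lemma \ref{balls}. The radii $s$ of the balls contained in $A$ are bounded, so $s\le\theta(s+\rho)$ for a fixed $\theta<1$. Hence $p_A\le\|\cdot\|_A\le Cp_{A_\rho}$ with $C=\sup_k\omega_k\theta^k<\infty$. Thus $\hbu(X)$ is closed under products, and the submultiplicative seminorms $\|\cdot\|_A$ define its topology, which is Fr\'echet by Remark \ref{frechet}.
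\end{proof}

\section{Derivations and the analytic structure on the spectrum}

An \textbf{Arens extension} of a continuous multilinear form on $E$ is obtained by extending its variables to $E''$ by $w^*$-continuity, one after another in some order. The \textbf{Aron--Berner extension} $AB(P)$ of a $k$-homogeneous polynomial $P$ \cite{AroBer78} is the restriction to the diagonal of any Arens extension of $\check P$. When only one argument lies outside $E$, neither its position nor the order of extension matters. Therefore
\begin{equation}\label{AB}
AB(P)_w(x)=w\big(\check P(\,\cdot\,,x^{k-1})\big)\qquad(x\in E,\ w\in E'').
\end{equation}

\begin{definition}\rm
The sequence $\fA$ is \textbf{$AB$-closed} if $AB$ maps $\fA_k(F)$ into $\fA_k(F'')$ with norm at most $1$, for all $k$ and all Banach spaces $F$. It is \textbf{regular} at $E$ if the Arens extensions of $\check P$ are symmetric for all $k$ and all $P\in\fA_k(E)$.
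\end{definition}

In the situation of Theorem \ref{algebra}, let $\mbu(X)$ be the set of nonzero continuous multiplicative linear functionals on $\hbu(X)$. For $\gamma\in E'$ we have $p_s^x(\gamma\circ q)\le(\|q(x)\|+s)\|\gamma\|$, so $\gamma\mapsto\gamma\circ q$ is continuous from $E'$ to $\hbu(X)$. Hence $\pi(\varphi)(\gamma)=\varphi(\gamma\circ q)$ defines a map $\pi:\mbu(X)\to E''$. We can now state Muro's theorem. Its last assertion is \cite[Proposition 5.1]{Mur12}.

\begin{theorem}\label{main}
Suppose that $\fA$ is a holomorphy type and is multiplicative at $E$, in both cases with constants satisfying (\ref{constants}), and that it is $AB$-closed and regular at $E$. Then $(\mbu(X),\pi)$ is a Riemann domain over $E''$. Moreover, the Gelfand transform $\tilde f:\varphi\mapsto\varphi(f)$ of each $f\in\hbu(X)$ is holomorphic on it.
\end{theorem}

For $w\in E''$ and $f$ holomorphic on $X$, define
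$$
D_wf(x)=w\big(df(x)\big).
$$
This is linear in $w$ and in $f$, and $D_w(fg)=fD_wg+gD_wf$. The map $df:X\to E'$ is holomorphic, and its Taylor series is obtained by differentiating that of $f$ term by term. So $D_wf$ is holomorphic and $P^x_{k-1}(D_wf)=D_w(P_k^xf)$.

\begin{lemma}\label{derivations}
Under the hypotheses of Theorem \ref{main}, the operators $D_w$ map $\hbu(X)$ into itself and commute on it. For $A$ and $\rho$ as in Lemma \ref{balls},
\begin{equation}\label{cauchy}
p_A(D_{w_1}\cdots D_{w_n}f)\le n!\,(e/\rho)^n\,\|w_1\|\cdots\|w_n\|\,p_{A_\rho}(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $P\in\fA_k(E)$. By (\ref{AB}), $D_wP=k\,AB(P)_w|_E$. Extension to $E''$ and restriction to $E$ do not increase the $\fA$-norm, and $c_{k,1}\le e$. Thus $D_wP\in\fA_{k-1}(E)$ and
\begin{equation}\label{first order}
\|D_wP\|_\fA\le ek\,\|w\|\,\|P\|_\fA.
\end{equation}
(For $k=1$ this is clear, as $D_wP$ is the constant $w(P)$.) Let $B_s(x)\subset A$ and $\|w_1\|=\dots=\|w_n\|=1$. Applying (\ref{first order}) $n$ times, and then $\binom kns^{k-n}\rho^n\le(s+\rho)^k$, we get
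\begin{equation}\label{iterate}
p_s^x(D_{w_1}\cdots D_{w_n}f)\le n!\,e^n\sum_{k\ge n}\binom kns^{k-n}\|P_k^xf\|_\fA\le n!\,e^n\rho^{-n}p^x_{s+\rho}(f).
\end{equation}
Lemma \ref{balls} now gives (\ref{cauchy}). In particular $D_w$ preserves $\hbu(X)$.

Finally, let $Q=d^2f(x)\in\fA_2(E)$. By definition,
$$
D_vD_wf(x)=v\big(a\mapsto w(\check Q(a,\cdot\,))\big).
$$
This is an Arens extension of $\check Q$ evaluated at $(v,w)$, so it is symmetric in $v$ and $w$ by regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi\in\mbu(X)$. Choose an open $X$-bounded set $A$ and $c>0$ with $|\varphi|\le cp_A$. Take $0<\rho<d_X(A)$ and put $r=\rho/e$ and $B=B_{E''}(0,r)$. By (\ref{cauchy}), $w\mapsto\varphi(D_w^nf)/n!$ is a continuous $n$-homogeneous polynomial on $E''$ of norm at most $cr^{-n}p_{A_\rho}(f)$. Therefore the series
\begin{equation}\label{exp}
\varphi^w(f):=\sum_{n\ge0}\frac{\varphi(D_w^nf)}{n!}
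\end{equation}
converges absolutely for $w\in B$, and its sum is holomorphic in $w$ and linear and continuous in $f$. Its terms do not depend on the choices made. By the Leibniz rule, the series for $\varphi^w(fg)$ is the Cauchy product of those for $\varphi^w(f)$ and $\varphi^w(g)$. Also $\varphi^w(1)=1$, so $\varphi^w\in\mbu(X)$. Since $D_w(\gamma\circ q)$ is the constant $w(\gamma)$,
\begin{equation}\label{projection}
\pi(\varphi^w)=\pi(\varphi)+w.
\end{equation}

Suppose that $\|v\|+\|w\|<r$. Again by (\ref{cauchy}),
$$
\sum_{m,n\ge0}\frac{|\varphi(D_v^mD_w^nf)|}{m!\,n!}\le c\,p_{A_\rho}(f)\sum_{N\ge0}\Big(\frac{\|v\|+\|w\|}{r}\Big)^N<\infty.
$$
We may thus group the terms according to $N=m+n$. As $D_v$ and $D_w$ commute,
\begin{equation}\label{group}
(\varphi^v)^w(f)=\sum_{n\ge0}\sum_{m\ge0}\frac{\varphi(D_v^mD_w^nf)}{m!\,n!}=\sum_{N\ge0}\frac{\varphi\big((D_v+D_w)^Nf\big)}{N!}=\varphi^{v+w}(f).
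\end{equation}

Call $U\subset\mbu(X)$ open if, for each $\psi\in U$, we have $\psi^w\in U$ for all sufficiently small $w\in E''$. This is clearly a topology. Consider the map $\sigma:B\to\mbu(X)$, $\sigma(v)=\varphi^v$. By (\ref{group}), $\sigma(v+w)=\sigma(v)^w$ for $v\in B$ and $w$ small, so both preimages and images of open sets under $\sigma$ are open. By (\ref{projection}), $\pi\circ\sigma$ is a translation, and in particular $\sigma$ is injective. Hence $\sigma(B)$ is an open neighbourhood of $\varphi=\sigma(0)$ which $\pi$ maps homeomorphically onto $\pi(\varphi)+B$.

We have seen that each $\tilde f\circ\sigma$ is holomorphic. So the Gelfand transforms are holomorphic, and in particular continuous. They separate the points of $\mbu(X)$, which is therefore Hausdorff.
\end{proof}

\begin{remark}\rm
Once $\hbu(X)$ is known to be an algebra, the proof uses only two properties of $\fA$. One is (\ref{first order}), where $e$ could be any constant independent of $k$. The other is the symmetry of the Arens extensions for polynomials in $\fA_2(E)$. For directions in $E$ neither $AB$-closedness nor regularity is needed. Without these two hypotheses, the same proof shows that $\pi^{-1}(E)$ is a Riemann domain over $E$, which is \cite[Lemma 5.6]{Mur12}.
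\end{remark}

We finish by comparing our charts with those of \cite{Mur12}. This is the only place where the holomorphy type inequalities of order $l\ge2$ appear.

\begin{proposition}\label{radius}
Under the hypotheses of Theorem \ref{main}, we have $D_w^nf(x)=n!\,AB(P_n^xf)(w)$ for $f\in\hbu(X)$. If $|\varphi|\le cp_A$ with $A$ open and $X$-bounded, then one may take $r=d_X(A)$ in the proof of that theorem.
\end{proposition}

\begin{proof}
Let $P\in\fA_k(E)$. An Arens extension of $\check P$ is $w^*$-continuous in the variable extended last. Being symmetric, it is $w^*$-continuous in each variable. Induction on $n$ then gives
$$
D_w^nP=n!\binom kn AB(P)_{w^n}|_E\qquad(n\le k).
$$
The case $k=n$, $P=P_n^xf$ is the first assertion. Moreover $\|AB(P)_{w^n}|_E\|_\fA\le\omega_n\|w\|^n\|P\|_\fA$. This follows from $c_{k,n}\le\omega_n$ if $0<n<k$, and from $\|AB(P)\|\le\|AB(P)\|_\fA$ if $n=k$. So, when all the directions are equal, (\ref{iterate}) holds with $\omega_n$ in place of $e^n$, for any $s,\rho>0$.

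If $\|v\|+\|w\|<d_X(A)$, choose $\alpha>\|v\|$ and $\beta>\|w\|$ with $\alpha+\beta<d_X(A)$. Using the improved inequality twice, and then Lemma \ref{balls}, we obtain
$$
\frac{|\varphi(D_v^mD_w^nf)|}{m!\,n!}\le c\,\omega_m\omega_n\Big(\frac{\|v\|}{\alpha}\Big)^m\Big(\frac{\|w\|}{\beta}\Big)^np_{A_{\alpha+\beta}}(f).
$$
Since $\omega_n^{1/n}\to1$, the right hand side is summable, locally uniformly in $(v,w)$. This provides the convergence required in (\ref{exp}) and (\ref{group}) for $r=d_X(A)$, and the rest of the proof is unchanged.
\end{proof}

Thus (\ref{exp}) is the character $\varphi^w$ of \cite[Lemma 4.7]{Mur12}. The sets $\{\varphi^w:\|w\|<\varepsilon\}$, with $|\varphi|\le cp_A$ and $0<\varepsilon<d_X(A)$, form a basis of our topology, which is therefore the topology of \cite{Mur12}. We also recover the bound $d_{\mbu(X)}(\varphi)\ge d_X(A)$.

\end{document}
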